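# Derived equivalence of symmetric algebras is not generated by tilting complexes of bounded length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a symmetric algebra with two simple modules such that, for every $N$, its derived equivalence class splits into infinitely many classes under chains of tilting complexes of length at most $N$. In particular, it splits into infinitely many classes under perverse equivalences. Its stability manifold has infinitely many components even modulo autoequivalences.

## 1. Introduction

Can derived equivalent symmetric algebras always be joined by a chain of elementary equivalences? Rouquier asked this for perverse equivalences in his 2006 ICM address [Ro, §2.6]. The wider hope that suitable elementary equivalences suffice is discussed in [CH]. We settle the problem for every notion of elementary equivalence whose tilting complexes have bounded length.

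A tilting complex has *length at most $N$* if it can be represented by projectives in $N+1$ consecutive degrees. Two algebras are *$N$-connected* if, up to Morita equivalence, one is obtained from the other by repeatedly taking endomorphism algebras of such complexes. Inverting an equivalence preserves length, so this is an equivalence relation. Symmetric algebras related by tilting mutations or perverse equivalences are $1$-connected (§8).

### Previous results

* Aihara [Ai, Theorem 2.6] shows that one-vertex Brauer graph algebras with at least two edges are not tilting-connected. Dugas [Du] gives algebras whose silting complexes are not connected even by reducible mutations. These results separate complexes, rather than their endomorphism algebras.
* Antipov [An] found two Brauer graph algebras that are not related by irreducible mutations, and Opper–Zvonareva [OZ] proved them derived equivalent. Soto [So, Remark 1.18] observed that generalized Kauer moves, which realize reducible mutations, do not suffice either. Together with §8 this already answers the literal form of Rouquier's question negatively, and I do not claim that consequence as new. But a Brauer graph algebra has only finitely many Morita classes in its derived class, so that class is $N$-connected for some $N$.
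* Nordskova [No] and Ouchi–Yoshida [OY] construct varieties whose stability manifolds have infinitely many components. The components they separate are translates of one another under autoequivalences.

### New results

Throughout, $k$ is an algebraically closed field containing two elements $s,t$ that are algebraically independent over the prime field. Any uncountable algebraically closed field will do, in any characteristic.

**Theorem A.** There are pairwise derived equivalent symmetric $k$-algebras $A_1,A_3,A_5,\dots$, each with two simple modules and of dimension at most $512$, with the following property. For every $N$ there is a $D$ such that $A_d$ and $A_{d'}$ are not $N$-connected whenever $d>D$ and $d'\neq d$.

So no bound on the length suffices, even one depending on the derived equivalence class. Two simple modules is the minimum, since derived equivalent local algebras are Morita equivalent [RZ].

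**Corollary B.** The derived equivalence class of $A_1$ contains infinitely many algebras, no two of which are related by a sequence of perverse equivalences.

**Corollary C.** The $k$-linear autoequivalences of $D^b(\operatorname{mod}A_1)$ have infinitely many orbits on the set of connected components of its stability manifold.

Nothing is claimed here about blocks of finite groups.

### Method

Aihara's idea is that $g$-matrices multiply along a chain of equivalences, so a constraint satisfied by every step obstructs connectedness. For one-vertex Brauer graphs, his constraint is a common eigenvector. In [Ai, Example 3.2] he also uses a nilpotent thickening that is invisible to two-term tilting theory but visible in endomorphism algebras.

We combine these ideas for the one-vertex graph with two interlaced loops. We lift $g$-vectors to elements of a free group, and $g$-matrices to automorphisms of it. The eigenvector is replaced by a cocycle with infinitely many components, of which steps of bounded length change only finitely many. A nilpotent thickening then makes the cocycle an invariant of the algebra itself.

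We also use lifting to orders (Rickard [Ri], Eisele [Ei]), the arc model for gentle algebras [OPS], and Hatcher's surgery of arcs [Ha]. The role of the involution $\iota$ is in the spirit of [Du].

Modules are right modules.

## 2. The algebras

Let $G$ be the free group on $a,b$, and put $K=k((z))$. Let $R$ be a finite-dimensional commutative local $k$-algebra with radical $\mathfrak m$, and fix $r\in\mathfrak m$. Let $\kappa:G\to\operatorname{Aut}_k(R)$ be a *triangular* action, meaning that all composition factors of the $G$-module $R$ are one-dimensional.

Let $\Gamma(\kappa)\subset M_4(R[[z]])$ consist of the matrices $x$ such that $x(0)$ is upper triangular and
$$x_{11}(0)=\kappa(a)\big(x_{33}(0)\big),\qquad x_{22}(0)=\kappa(b)\big(x_{44}(0)\big).\tag{1}$$
The scalar matrix $\zeta=z(z+r)$ is central in $\Gamma(\kappa)$ and invertible in $M_4(R((z)))$. Put
$$\Lambda(\kappa)=\Gamma(\kappa)/\zeta\Gamma(\kappa).$$
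This is a basic algebra with two primitive idempotents $e_1=E_{11}+E_{33}$ and $e_2=E_{22}+E_{44}$. Since $\Gamma(\kappa)$ has rank $16\dim R$ over $k[[z]]$ and $r$ is nilpotent, $\dim\Lambda(\kappa)=32\dim R$.

**Lemma 1.** Suppose $R$ has a Frobenius form $\tau$ with $\tau\kappa(a)=\tau\kappa(b)=-\tau$. Then $\Lambda(\kappa)$ is symmetric.

*Proof.* For $x\in M_4(R((z)))$, let $\omega(x)$ be the constant coefficient of $\tau(\operatorname{tr}x)$. By (1), the constant matrices in $\Gamma=\Gamma(\kappa)$ form an isotropic subspace of $M_4(R)$ for the pairing $\omega(xy)$. This subspace has half the dimension of $M_4(R)$, so $\Gamma^\perp=\Gamma$. Hence the symmetric associative form $\omega(\zeta^{-1}xy)$ on $\Gamma$ has radical $\zeta\Gamma$. ∎

Write $\Delta\subset Q=M_4(K)$ for the order $\Gamma$ in the case $R=k$, and put $P_i=e_i\Delta$. Then $\Delta$ is a completed gentle algebra with arrows $E_{12},E_{23},E_{34},zE_{41}$.

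Given $h_1,h_2\in G$, put $(\gamma_1,\dots,\gamma_4)=(1,1,h_1,h_2)$ and give $KE_{ij}$ the degree $\gamma_i\gamma_j^{-1}$. This is the *$(h_1,h_2)$-grading* of $Q$ and $\Delta$.

For a $G$-graded algebra $E$, let $R\#E$ be $R\otimes_kE$ with product
$$(x\otimes u)(y\otimes v)=x\,\kappa(\deg u)(y)\otimes uv.$$
The same formula defines $R\#X$ for a graded module $X$. The map
$$x\otimes E_{ij}\longmapsto\kappa(\gamma_i)^{-1}(x)E_{ij}\tag{2}$$
identifies $R\#Q$ with $M_4(R((z)))$. It identifies $R\#\Delta$ with the order defined by (1) with $h_1,h_2$ in place of $a,b$.

By default $\Delta$ carries the $(a,b)$-grading, so that $R\#\Delta=\Gamma(\kappa)$. Let $L$ be the row module of $Q$, with $j$th coordinate in degree $\gamma_j^{-1}$. Write $gX$ for $X$ with all degrees multiplied on the left by $g$. Thus
$$P_1[z^{-1}]=L\oplus aL,\qquad P_2[z^{-1}]=L\oplus bL.$$
A *graded complex* is a bounded complex of finite sums of modules $gP_i$ whose differentials preserve $G$-degrees. Its *generic cohomology* is its cohomology after inverting $z$.

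**Lemma 2.** Let $T$ be a graded complex that is tilting over $\Delta$.

1. $R\#T$ is tilting over $R\#\Delta$, with endomorphism ring $R\#\operatorname{End}(T)$. Here $R$ need not be local.
2. Let $\varphi\in\operatorname{Aut}G$. Suppose the generic cohomology of $T$ is $L\oplus L\oplus\varphi(a)L\oplus\varphi(b)L$, in a single cohomological degree, and that $\operatorname{End}(T)$ acts on it faithfully with image $\Delta\subset M_4(K)$. Then $T\otimes_\Delta\Lambda(\kappa)$ is tilting, with endomorphism algebra $\Lambda(\kappa\varphi)$.

*Proof.* (1) We have $R\#T\cong T\otimes_\Delta(R\#\Delta)$, so $R\#T$ generates. The product formula defines a map of dg algebras $R\#\operatorname{End}^\bullet(T)\to\operatorname{End}^\bullet(R\#T)$. Evaluating on the generators of the summands $gP_i$ shows that it is bijective.

(2) The ring $\operatorname{End}(T)$ is $\Delta$ with the $(\varphi(a),\varphi(b))$-grading. By formula (2), $\operatorname{End}(R\#T)=\Gamma(\kappa\varphi)$.

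A scalar matrix $u\in R((z))$ corresponds to $\sum_j\kappa(\gamma_j)(u)\otimes E_{jj}$. It therefore acts on $R\#gL$ as multiplication by $\kappa(g)(u)$. Applying (2) for the new grading, the endomorphism of $R\#T$ induced by $\zeta\in\Gamma(\kappa)$ is $\zeta\in\Gamma(\kappa\varphi)$.

Thus $\zeta$ acts injectively both on $\operatorname{End}^\bullet(R\#T)$ and on its cohomology. Reducing modulo $\zeta$ proves the claim. ∎

## 3. Tilting complexes over $\Delta$

### The surface

Take the half-cylinder $(\mathbb R/4\mathbb Z)\times[0,\infty)$, with boundary intervals $I_j=[j-1,j]$. Glue $I_1$ to $I_3$ and $I_2$ to $I_4$ by orientation-reversing isometries, and add a point $p$ at infinity. The result is a torus $\mathbb T$, in which the endpoints of the intervals become one point $q$. Put $\Sigma=\mathbb T\setminus\{p,q\}$, and let $\eta$ be the vertical line field on $\Sigma$.

An *arc* is an essential path in $\Sigma$ from $p$ to $p$ that is vertical near its ends. Let $\alpha_i$ be the vertical arc that descends to the midpoint of $I_i$ and returns from the midpoint of $I_{i+2}$. Identify $G$ with $\pi_1(\mathbb T\setminus q,p)$ by $a=[\alpha_1]$ and $b=[\alpha_2]$.

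A *system* is an isotopy class of pairs of disjoint simple arcs whose ends interlace at $p$. For disjoint simple arcs, interlacing is equivalent to having odd intersection number as loops in $\mathbb T$.

Let $\operatorname{Mod}$ be the orientation-preserving mapping class group of $\mathbb T$ fixing $p$ and $q$. It acts on $G$. A system cuts $\Sigma$ into a once-punctured square. Hence $\operatorname{Mod}$ acts simply transitively on systems whose ends are numbered $1,2,3,4$ in positive cyclic order. See [FM] for the standard facts on surfaces used below.

The *winding number* $w(\beta)$ of an oriented simple arc or curve is its total turning relative to $\eta$, divided by $\pi$. Homotopy classes of line fields that are vertical near $p$ form an affine space over $H^1(\mathbb T;\mathbb Z)$. The winding numbers along the two arcs of any system are coordinates on this space. The stabilizer of the class of $\eta$ is therefore
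$$M=\{\varphi\in\operatorname{Mod}: w(\varphi\alpha_1)=w(\varphi\alpha_2)=0\}.$$

### String complexes

Put an arc $\beta$ in minimal position with respect to the glued intervals. In the half-plane covering the cylinder, draw its pieces as two vertical rays and a sequence of semicircles. Disjoint simple arcs remain disjoint and simple in this form.

The *string complex* $X_\beta$ has one summand $P_i$ for each crossing of $I_i=I_{i+2}$. Each semicircle contributes a component of the differential, from its right foot to its left foot. This component is the product of the arrows between the two intervals. The complex is defined up to shift, and it is minimal.

Along a semicircle the cohomological degree changes by $\pm1$ and the tangent turns by $\pm\pi$, with the same sign. Consequently:

> **(∗)** The degrees of the terms of $X_\beta$ are, up to a common constant, the values at the crossings of the lifted angle between $\beta$ and $\eta$, divided by $\pi$. Between crossings this angle is monotone.

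The complex $X_\beta$ can be graded by $G$. After inverting $z$, each $P_i$ splits into two rows, and each semicircle cancels the two rows it joins. What remains is one row for each end of $\beta$. So, after normalizing the grading, the generic cohomology is
$$L\oplus[\beta]L,\tag{3}$$
with the two summands in the degrees of the two end terms.

We use two known results.

**(F1)** [BD, BT] The category $K^b(\operatorname{proj}\Delta)$ is Krull–Schmidt. Its indecomposables are the shifts of the string complexes and the band complexes.

Every band complex $Y$ has $\operatorname{Hom}(Y,Y[1])\ne0$, because doubling its Jordan block gives an indecomposable self-extension.

**(F2)** [OPS, §§3–4, the case of a disc] For a finite-dimensional gentle algebra whose quiver is a tree, string complexes correspond to chords of a marked disc. Each has $\operatorname{End}^*=k$. For distinct chords $X,Y$:

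* If they do not meet, all morphisms between them vanish.
* If they cross, then $\operatorname{Hom}(X,Y[n])\neq0\neq\operatorname{Hom}(Y,X[1-n])$ for some $n$.
* If they share an endpoint, then $\operatorname{Hom}^*(X,Y)\oplus\operatorname{Hom}^*(Y,X)$ is one-dimensional. The direction of the morphism is given by their order at that endpoint, which is right to left in our convention. Its cone is the chord joining the other two endpoints.

To apply (F2), pass to the universal cover of the quiver of $\Delta$. This corresponds to the universal cover of $\Sigma$, which is a tree of half-planes, one for each lift of $p$. Decomposing by paths gives
$$\operatorname{Hom}_\Delta^*(X_\beta,X_{\beta'})=\prod_{g\in\pi_1\Sigma}\operatorname{Hom}^*(\widetilde X_\beta,g\widetilde X_{\beta'}).\tag{4}$$
Each factor is computed in a finite subtree of the covering quiver, where (F2) applies.

**Proposition 3.** For $\varphi\in M$, let $T_\varphi=X_{\varphi\alpha_1}\oplus X_{\varphi\alpha_2}$, with all end terms in degree zero. Then $T_\varphi$ is tilting and satisfies the hypothesis of Lemma 2(2) for $\varphi$. Every basic tilting complex over $\Delta$ is a shift of some $T_\varphi$.

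*Proof.* First let $\beta_1,\beta_2$ be any two non-isotopic disjoint simple arcs, and put $T=X_{\beta_1}\oplus X_{\beta_2}$. By (4) and (F2), $\operatorname{End}^*(T)$ has a topological basis consisting of the two idempotents and one morphism for each orbit of pairs of distinct lifts with a common endpoint.

On generic cohomology, such a morphism can only connect ends in the same half-plane. It is nonzero there, because its cone has only two ends.

The ends at a fixed lift of $p$ are ordered like $\mathbb Z$, with period four. Let $u_i$ be the morphism from end $i+1$ to end $i$. Products of consecutive $u_i$ are nonzero on generic cohomology. So, up to scalars, they are all the basis elements other than the idempotents. A product of four consecutive $u_i$ acts on its end as a nonzero scalar multiple of $z$, the path once around the cylinder.

After rescaling, $u_1,\dots,u_4$ therefore act as $E_{12},E_{23},E_{34},zE_{41}$. In particular, $\operatorname{End}^*(T)$ acts faithfully on generic cohomology.

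Now take $\beta_i=\varphi\alpha_i$ with $\varphi\in M$. By (∗), all four end terms can be placed in degree zero, and then $\operatorname{End}^*(T)$ is concentrated in degree zero. The ends interlace, so the idempotents act as $e_1,e_2$ and $\operatorname{End}(T)=\Delta$. Formula (3) gives the required $G$-degrees.

The lifts of a system form a connected graph on the lifts of $p$. So the endpoints of a lift of $\alpha_i$ are joined by a path of lifts of $\beta_1$ and $\beta_2$. Taking successive cones as in (F2) shows that $P_i$ lies in the thick subcategory generated by $T$. Hence $T_\varphi$ is tilting.

Conversely, let $T$ be basic and tilting. It has two indecomposable summands [AI, Theorem 2.27]. By (F1) they are strings, with arcs $\beta_1,\beta_2$. These arcs are not homotopic, since no summand is a shift of the other. No two lifts cross, by (F2), since $n$ and $1-n$ cannot both be zero. So the arcs can be taken simple and disjoint. Inverting $z$ shows that all four end terms lie in the same degree, so $w(\beta_i)=0$.

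It remains to show that the ends interlace. If they do not, the loops have even intersection number, so some surjection $G\to\mathbb Z/2$ kills both $[\beta_i]$. Let $G$ act through this surjection on $S=k\times k$ by interchanging the factors.

By (3) and faithfulness, all degrees occurring in $\operatorname{End}(T)$ act trivially on $S$. By Lemma 2(1), $S\#\Delta$ is derived equivalent to $\operatorname{End}(T)\times\operatorname{End}(T)$, so it has a nontrivial central idempotent. But by formulas (1) and (2), its central idempotents are the $G$-invariant idempotents of $S$. This is a contradiction. ∎

## 4. Tilting complexes over $\Lambda(\kappa)$

We use Rickard's lifting theorem [Ri, §3]. If an algebra is free of finite rank over a complete commutative noetherian local ring, then every tilting complex over its reduction modulo the maximal ideal lifts to a tilting complex, uniquely up to isomorphism.

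**Proposition 4.** Up to shift, the basic tilting complexes over $\Lambda(\kappa)$ are the complexes $T_\varphi\otimes_\Delta\Lambda(\kappa)$ with $\varphi\in M$. Such a complex has the same length as $T_\varphi$, and its endomorphism algebra is $\Lambda(\kappa\varphi)$.

*Proof.* By Lemma 2 and Proposition 3, these complexes are tilting and have the stated endomorphism algebras. They are minimal, which gives the assertion about length.

Let $U$ be any basic tilting complex over $\Lambda(\kappa)$. The algebra $\Gamma=R\#\Delta$ is free of finite rank over $k[[\zeta]]$, so $U$ lifts to a tilting complex $\widehat U$ over $\Gamma$. Put $T=\widehat U\otimes_\Gamma\Delta$, using $R\to k$.

A character $\chi:G\to k^\times$ defines an automorphism $x\otimes u\mapsto\chi(\deg u)\,x\otimes u$ of $\Gamma$. It fixes $\zeta$ and the $e_i$. Since $\operatorname{Hom}(U,U[1])=0$, the isomorphism class of $U$ is open in the variety of complexes with the same terms [HS]. The characters preserving this class thus form an open subgroup of the connected torus $\operatorname{Hom}(G,k^\times)$, hence the whole torus. By uniqueness of lifts, $\widehat U$ is invariant under every $\chi$, and therefore so is $T$.

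Since $\kappa$ is triangular, $R$ has a filtration by $G$-stable ideals with one-dimensional quotients. This filters the bimodule $\Gamma$ by copies of $\Delta$ twisted by characters. So $\widehat U$ has a finite filtration whose subquotients are all isomorphic to $T$. Accordingly, $\operatorname{End}_\Gamma^\bullet(\widehat U)$ is a finite iterated extension of copies of $\operatorname{End}_\Delta^\bullet(T)$.

The long exact sequences show that these two complexes have the same highest and lowest nonzero cohomological degrees. So $T$ is self-orthogonal. It generates because $\widehat U$ does. By Proposition 3, $T$ is a shift of some $T_\varphi$, up to multiplicities of summands.

The same filtration, together with $\operatorname{Hom}(T,T[1])=0$, shows that the identity of $T$ lifts to a morphism $R\#T\to\widehat U$. This is an isomorphism modulo a nilpotent ideal, hence an isomorphism. Finally, the multiplicities are one because $U$ is basic. ∎

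## 5. Tilting complexes of bounded length

There are infinitely many tilting complexes already in length one. Nevertheless:

**Proposition 5.** For each $N$ there is a finitely generated subgroup $H_N\subset M$ containing every $\varphi$ for which $T_\varphi$ has length at most $N$.

*Proof.* Let $\mathcal X$ be the graph whose vertices are the systems in which both arcs satisfy $|w|\le9N+17$. Two systems are adjacent if they can be drawn disjointly.

This graph is locally finite, since a once-punctured square contains only finitely many isotopy classes of simple arcs between its corners. The group $M$ acts on $\mathcal X$ with finite stabilizers. There are finitely many orbits of vertices, because numbered systems with equal winding numbers differ by an element of $M$.

Let $H_N$ be the stabilizer of the component containing $\alpha=\{\alpha_1,\alpha_2\}$. It acts properly and cocompactly on a connected locally finite graph, so it is finitely generated. It suffices to join $\alpha$ to $\beta=\varphi\alpha$ in $\mathcal X$ whenever $T_\varphi$ has length at most $N$.

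Define the *spread* of a drawn arc to be the length of the range of its lifted angle with $\eta$, divided by $\pi$. The spread bounds $|w|$. By (∗), the arcs of $\alpha$ and $\beta$ have spread less than $N+1$.

*Surgery.* Let $\mathcal S$ be a system and $\gamma$ an oriented simple arc transverse to it, with all three arcs of spread less than $C$. Suppose $\gamma$ first crosses $\mathcal S$ at a point $x$ of an arc $\sigma$. Cut $\sigma$ at $x$, and extend the two halves back to $p$ along the two sides of the initial segment of $\gamma$.

The resulting simple paths $\sigma',\sigma''$ can be drawn disjointly from $\mathcal S$, and $[\sigma]=[\sigma']+[\sigma'']$ in $H_1(\mathbb T;\mathbb Z/2)$. So one of them has odd intersection number with the other arc of $\mathcal S$. Replace $\sigma$ by that one. This gives a system that is disjoint from the old one and has fewer crossings with $\gamma$.

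Repeat until no crossing remains, drawing each new parallel piece closer to $\gamma$ than the earlier ones. The parallel pieces never cross $\gamma$. So every arc that occurs consists of one subarc of an original arc and at most two pieces parallel to $\gamma$. It has at most two corners, each turning by less than $\pi$, and so its spread is less than $3C+2$. Arcs disjoint from $\gamma$ are never changed.

*Joining $\alpha$ to $\beta$.* Apply the surgery to $\alpha$ and $\gamma=\beta_1$. We reach a system disjoint from $\beta_1$, through arcs of spread less than $3N+5$. The class of $\beta_1$ modulo $2$ is nonzero, so it has odd intersection number with some arc $\sigma$ of this system. Pass to the system $\{\beta_1,\sigma\}$.

Now apply the surgery with $\gamma=\beta_2$. All spreads stay below $9N+17$, and we reach a system equal or adjacent to $\beta$. ∎

## 6. The cocycle

The Birman exact sequence is
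$$1\to G\to\operatorname{Mod}\to SL_2(\mathbb Z)\to1.$$
Here $G$ is the subgroup obtained by pushing $p$, and it acts on $\pi_1(\mathbb T\setminus q,p)=G$ by conjugation. Write $G'=[G,G]$ and $G''=[G',G']$.

**Lemma 6.** $M\cap G=G'$.

*Proof.* Point pushes act trivially on $H^1(\mathbb T;\mathbb Z)$, so they act on classes of line fields by translations.

The push along $\alpha_i$ is a product of opposite Dehn twists about the two boundary curves $c_\pm$ of an annular neighbourhood of $\alpha_i\cup\{p\}$. Orient these curves parallel to $\alpha_i$. Each consists of one semicircle, one running left and the other right, so $w(c_\pm)=\pm1$.

A Dehn twist about $c$ changes the winding number of a curve $\gamma$ by $\langle c,\gamma\rangle w(c)$. So the push translates by $\pm2\langle\alpha_i,-\rangle$. The translations for $i=1,2$ are linearly independent, which proves the lemma. ∎

Let $\iota\in M$ be the rotation of the cylinder by $2$. It inverts $a$ and $b$, so its image in $SL_2(\mathbb Z)$ is the central element $-1$. By Lemma 6, for $\varphi\in M$ the commutator $\varphi\iota\varphi^{-1}\iota^{-1}$ lies in $G'$. Let $\delta(\varphi)$ be its class in $B=G'/G''$. Then
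$$\delta(\varphi\psi)=\delta(\varphi)+\varphi\,\delta(\psi).\tag{5}$$

Identify the universal cover of $\mathbb T$ with $\mathbb R^2$, so that the origin lifts $p$ and $\Omega=(\frac12,\frac12)+\mathbb Z^2$ is the set of lifts of $q$. Then $B=H_1(\mathbb R^2\setminus\Omega)$ is free abelian on the small positive loops $[x]$, for $x\in\Omega$. For odd $d\ge1$, let $B_d$ be the span of those $[x]$ for which the coordinates of $2x$ have greatest common divisor $d$. Thus $B=\bigoplus_dB_d$.

**Lemma 7.**

1. For each $N$ there is a $D$ with $\delta(H_N)\subset\bigoplus_{d\le D}B_d$.
2. For each odd $d$ there is $u_d\in G'\subset M$ with $\delta(u_d)=[x_d]-[-x_d]$, where $x_d=(\frac d2,\frac d2)$.

*Proof.* A mapping class permutes the basis of $B$ through an affine transformation of $\Omega$. For $\iota$ this transformation is $x\mapsto-x$.

The group $G'$ acts trivially on $B$, so the affine transformation of any $\varphi\in M$ commutes with $x\mapsto-x$. It is therefore linear, and given by an element of $SL_2(\mathbb Z)$. Hence $M$ preserves every $B_d$.

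For (1), choose $D$ large enough for a finite set of generators of $H_N$ and their inverses, and apply (5). For (2), take any $u_d\in G'$ with class $[x_d]$. Its commutator with $\iota$ is $u_d\,\iota(u_d)^{-1}$. ∎

## 7. Proof of Theorem A

We now choose $R$, $r$ and $\kappa$ so that $\Lambda(\kappa\varphi)$ remembers $\delta(\varphi)$.

### The coefficient algebra

Let $\ell=\operatorname{char}k\geq0$. Let $G$ act on the affine line by
$$a:x\mapsto sx,\qquad b:x\mapsto tx+1.$$
Write $g(x)=\mu(g)x+\nu(g)$, and let $\bar G$ be the image of $G$.

The commutator $aba^{-1}b^{-1}$ acts as translation by $s-1$, and it freely generates $B$ over $\mathbb Z[G/G']$. Since $s,t$ are algebraically independent,
$$\bar G=G/G''(G')^\ell,\qquad [\bar G,\bar G]=B/\ell B.$$
In particular, automorphisms of $G$ descend to $\bar G$. The centre of $\bar G$ is trivial, since $\bar G$ contains a nontrivial translation and a nontrivial dilation.

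Choose $1,\lambda_1,\lambda_2,\lambda_3\in k$ linearly independent over the subfield generated by $s,t$. Define $f:G\to k$ by
$$f=1+\lambda_1(\mu+\mu^{-1})+\lambda_2\,\nu(1-\mu^{-1})+\lambda_3\,\nu^2\mu^{-1}.$$
Inversion sends $(\mu,\nu)$ to $(\mu^{-1},-\nu\mu^{-1})$, so $f(g^{-1})=f(g)$. Also $f(1)\neq0$, and
$$f(g)^2=f(h)^2\ \Longrightarrow\ h=g^{\pm1}\text{ in }\bar G.\tag{6}$$
Indeed, comparing coefficients of $1$ gives $f(g)=f(h)$. The coefficient of $\lambda_1$ lets us assume $\mu(g)=\mu(h)$, after possibly inverting $h$. If this value is not $1$, the coefficient of $\lambda_2$ gives $\nu(g)=\nu(h)$. If it is $1$, the coefficient of $\lambda_3$ gives $\nu(g)=\pm\nu(h)$.

Let $W$ be the quotient of $kG$ by the radical of the invariant symmetric form $\langle g,h\rangle=f(g^{-1}h)$. It is isomorphic to the span of the left translates of $f$. These lie in the span of
$$1,\quad \mu,\quad \nu,\quad \mu^{-1},\quad \nu\mu^{-1},\quad \nu^2\mu^{-1},$$
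on which $G$ acts triangularly. So $W$ is triangular and $\dim W\le6$. Let $r\in W$ be the class of $1$, so that $\langle r,gr\rangle=f(g)$.

Put
$$R=(k\oplus W\oplus k\varpi)\otimes k[\varepsilon]/(\varepsilon^2),$$
where $vv'=\langle v,v'\rangle\varpi$ for $v,v'\in W$, and $W\varpi=\varpi^2=0$. Let $\kappa$ extend the action on $W$, fix $\varpi$, and satisfy $\kappa(a)\varepsilon=\kappa(b)\varepsilon=-\varepsilon$.

This action is triangular, and the coefficient of $\varpi\varepsilon$ is a Frobenius form as in Lemma 1. For $\varphi\in M$, the elements $\varphi(a),\varphi(b)$ have odd word length, because an arc with $w=0$ has an even number of semicircles. So all the algebras
$$\Lambda_\varphi:=\Lambda(\kappa\varphi),\qquad\varphi\in M,$$
are symmetric, of dimension at most $32\cdot16=512$. By Proposition 4, they are exactly the basic algebras in one derived equivalence class.

### Recovering the cocycle

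**Lemma 8.** If $\Lambda_\varphi\cong\Lambda_\psi$ as $k$-algebras, then $\delta(\varphi)=\delta(\psi)$ in $B/\ell B$.

*Proof.* Put $g_1=\varphi(a)$ and $g_2=\varphi(b)$. Give $Rz^mE_{ij}$ the weight $4m+j-i$, and let $\Gamma^{(n)}$ be the part of $\Gamma=\Gamma(\kappa\varphi)$ of weight $n$.

Let $\mathfrak a$ be the ideal of $\Lambda=\Lambda_\varphi$ generated by $e_1\Lambda e_2+e_2\Lambda e_1$. Then $\mathfrak a^n$ is the image of the part of weight at least $n$, and $\Lambda/\mathfrak a=R\times R$ via the first two diagonal entries.

The weight-five component of $\zeta x=(rz+z^2)x$ is $rz\,x^{(1)}$. Therefore $\mathfrak a^5/\mathfrak a^6=\Gamma^{(5)}/r\Gamma^{(5)}$. By (1), as a left module over the $i$th factor $R$,
$$e_i(\mathfrak a^5/\mathfrak a^6)\cong R/(r)\oplus R/(g_ir).$$
By Krull–Schmidt, this module determines the unordered pair of ideals $(r),(g_ir)$.

Let $x,y$ be any generators of these two ideals. For some $c,c'\in k^\times$, the classes of $x^2,xy,y^2$ in $\mathfrak m^2/\mathfrak m^3$ are
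$$c^2f(1)\varpi,\qquad cc'f(g_i)\varpi,\qquad c'^2f(1)\varpi,$$
and $\varpi\notin\mathfrak m^3$. So the product of ratios
$$\frac{xy}{x^2}\cdot\frac{xy}{y^2}=\frac{f(g_i)^2}{f(1)^2}$$
depends only on the pair of ideals.

Complete sets of primitive orthogonal idempotents are conjugate. Hence $\Lambda_\varphi$ determines the unordered pair $f(g_1)^2,f(g_2)^2$. By (6), the pairs $\varphi(a),\varphi(b)$ and $\psi(a),\psi(b)$ agree in $\bar G$ up to order and inversion.

Both $\varphi\iota\varphi^{-1}$ and $\psi\iota\psi^{-1}$ invert these generators, so they agree on $\bar G$. The two commutators with $\iota$ thus induce the same inner automorphism of $\bar G$. As the centre is trivial, they have the same image in $\bar G$. ∎

### Conclusion

Put $A_d=\Lambda_{u_d}$. Fix $N$, and take $D$ as in Lemma 7.

Apply Proposition 4 to the actions $\kappa\varphi$, together with Proposition 5. It follows by induction that every basic algebra $N$-connected to $A_{d'}$ is isomorphic to $\Lambda_{u_{d'}\psi}$ for some $\psi\in H_N$.

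Suppose $A_d$ is such an algebra. Since $u_{d'}$ acts trivially on $B$, Lemma 8 and (5) give
$$[x_d]-[-x_d]=[x_{d'}]-[-x_{d'}]+\delta(\psi)\qquad\text{in }B/\ell B.$$
If $d>D$ and $d'\ne d$, the component in $B_d/\ell B_d$ is nonzero on the left and zero on the right. This contradiction proves Theorem A. ∎

## 8. The corollaries

### Proof of Corollary B

Symmetric algebras related by a perverse equivalence are $1$-connected [CR]. We recall the argument.

A perverse equivalence matches filtrations $\mathcal D_1\subset\dots\subset\mathcal D_n$ of the two derived categories by thick subcategories generated by simple modules. On each $\mathcal D_i/\mathcal D_{i-1}$ it is $t$-exact up to a prescribed shift.

The filtration and the shifts determine the new heart. Indeed, suppose two such hearts agree on $\mathcal D_{i-1}$, and let $X\in\mathcal D_i$ lie in one of them. Its cohomology objects in nonzero degrees, taken for the other heart, lie in $\mathcal D_{i-1}$ and hence in both hearts. An extreme nonzero one would give a negative extension inside a heart, so they all vanish.

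For a symmetric algebra, the two-term Okuyama–Rickard tilting complexes give equivalences that shift the subcategory generated by any chosen set of simples by $\pm1$ and are $t$-exact on the quotient. Composing these with global shifts realizes any prescribed shifts along the filtration.

Corollary B is now the case $N=1$ of Theorem A. ∎

### Proof of Corollary C

We use stability conditions with the support property on $K_0\cong\mathbb Z^2$. The central charge map is then a local homeomorphism [Br].

The Euler form identifies $K_0(\operatorname{proj}\Lambda_\varphi)_{\mathbb R}$ with the space of real linear forms on $K_0(\operatorname{mod}\Lambda_\varphi)$. The *open cone* of a basic tilting complex consists of the positive combinations of the classes of its summands.

*Step 1: the open cones of two-term tilting complexes over $\Lambda_\varphi$ are dense.*

By Proposition 4 and (∗), the classes of the two summands of a tilting complex have the same coordinate sum, which is $\pm1$. This is Aihara's all-one eigenvector. Since the two classes form a basis, they are consecutive lattice points on one of the lines $\theta_1+\theta_2=\pm1$.

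Each indecomposable summand of a two-term tilting complex has exactly two two-term completions, and these have distinct classes [AIR]. Starting from $\Lambda_\varphi$ and $\Lambda_\varphi[1]$, we therefore obtain all consecutive pairs on both lines. Their cones are dense.

*Step 2: let $\mathcal H$ be the heart of a bounded $t$-structure whose objects have cohomology in degrees $-1,0$. If some $\theta$ in the open cone of a two-term tilting complex $U$ is nonnegative on $\mathcal H$, then $\mathcal H$ is the heart of $U$.*

The two hearts are tilts of the module category at torsion pairs $(\mathcal T,\mathcal F)$ and $(\mathcal T_U,\mathcal F_U)$. We have $\theta\ge0$ on $\mathcal T$ and $\theta\le0$ on $\mathcal F$. The corresponding inequalities are strict on nonzero objects of $\mathcal T_U$ and $\mathcal F_U$.

Thus $\mathcal T\cap\mathcal F_U=0=\mathcal F\cap\mathcal T_U$. This forces $\mathcal T\subset\mathcal T_U$ and $\mathcal F\subset\mathcal F_U$, so the torsion pairs agree.

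*Step 3: algebras whose standard hearts lie in one component are $1$-connected.*

Let $\sigma,\sigma'$ have as hearts the images of $\operatorname{mod}A_d$ and $\operatorname{mod}A_{d'}$ under derived equivalences, with all simple objects of phase $\frac12$. Suppose they lie in one component.

Choose a chain $\sigma=\sigma_0,\dots,\sigma_{2n}=\sigma'$ with consecutive distances less than $\frac18$. Put $c_j=0$ for even $j$ and $c_j=\frac12$ for odd $j$. We inductively choose $\rho_j$ at distance less than $\frac18$ from $\sigma_j$ such that
$$\mathcal H_j=\mathcal P_{\rho_j}\big((c_j,c_j+1]\big)$$
is the heart of a tilting complex whose endomorphism algebra is $1$-connected to $A_d$. Start with $\rho_0=\sigma$.

Any choice of $\rho_{j+1}$ is within $\frac38$ of $\rho_j$. So $\mathcal H_{j+1}$ lies in degrees $-1,0$ with respect to $\mathcal H_j$ if $j$ is even, and with respect to $\mathcal H_j[-1]$ if $j$ is odd.

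The form $\operatorname{Im}(e^{-\pi\sqrt{-1}\,c_{j+1}}Z_{\rho_{j+1}})$ is nonnegative on $\mathcal H_{j+1}$, and it ranges over an open set as $\rho_{j+1}$ varies. By Step 1 we can put it in an open two-term cone. Step 2 then completes the induction.

Finally, the heart of $\sigma'$ is $\mathcal P_{\sigma'}(\frac12)$, which is contained in $\mathcal H_{2n}$. These two hearts are therefore equal, and $A_d$, $A_{d'}$ are $1$-connected.

Step 3 holds for arbitrary choices of the derived equivalences. By Theorem A, the components attached to the $A_d$ for large $d$ lie in pairwise distinct orbits of the autoequivalence group. ∎
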